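\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\ba}{\bm{\alpha}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Quantum Phase Interference in Biaxial Spin Systems\\ with Higher-Order Anisotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The fields at which the tunneling splitting of a biaxial spin $s$ vanishes are known exactly when the anisotropy is quadratic. We extend this solution to an arbitrary polynomial anisotropy added with relative strength $\eps$, below a threshold that does not depend on $s$. The Aharonov--Bohm phase is replaced by an energy-dependent flux. The flux is a residue, and at each order in $\eps$ it is a polynomial in energy, field and spin. We prove that every level crossing quantizes the flux with an error at most $(C|\eps|)^{2s+1}$. All $\frac23s(s+1)(2s+1)$ crossings of the quadratic model survive as cones, and no others appear. If the hard axis remains a twofold axis, the $n$th doublet is quenched on it exactly $2s-2n$ times. For quartic anisotropy we obtain the first-order displacement of these quenching fields in closed form, exactly in $s$. It is linear in the energy of the doublet.
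\end{abstract}

\maketitle

\section{Introduction}

The magnetization of a small anisotropic particle can tunnel between two easy directions along several paths, and these paths interfere. For half-integer spin the interference removes the splitting in zero field \cite{loss}. A field along the hard axis of a biaxial spin changes the relative phase continuously, so that the splitting vanishes periodically \cite{garg93}. This oscillation has been observed in the molecular cluster Fe$_8$ \cite{ws}. Liang, M\"uller-Kirsten, Park and Pu \cite{lmpp} interpreted it as an Aharonov--Bohm (AB) effect, with the Zeeman term acting as a gauge potential. They found a splitting proportional to $|\cos(\pi s+\theta)|$ and proposed that for excited doublets the phase $\theta$ depends on the energy. They also noted that agreement with the measured period requires anisotropy of higher order, which their model does not contain.

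For quadratic anisotropy the phase is now well understood. The discrete WKB method gives a lattice of level crossings, or diabolical points, in the space of fields \cite{dwkb}. Ke\c{c}ecio\u{g}lu and Garg proved that this lattice is exact \cite{kg01}. The quenching fields are common to the different doublets, so the energy dependence proposed in Ref.~\cite{lmpp} is absent from that model. Recently Ghassemi Tabrizi traced the lattice to a pair of conserved projectors and proved that every crossing is a nondegenerate cone \cite{gt}.

Both exact treatments use a basis in which the Hamiltonian is tridiagonal, and a quartic term destroys this structure. The results that we know of for the perturbed lattice are semiclassical, topological or numerical. Ke\c{c}ecio\u{g}lu and Garg found that a small quartic term brings in instantons with boundary jumps, changes the period strongly and can remove quenching points from the axis; they called it a quasisingular perturbation \cite{kg03}. Bruno showed that the total topological charge of the crossings is conserved \cite{bruno}, and the displaced crossings have been followed numerically \cite{num}. For a fixed spin a nondegenerate cone survives a sufficiently small perturbation. That argument gives no control as $s$ grows, because the cones of the low levels have exponentially small slopes.

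In this paper we determine the interference phase for an arbitrary polynomial perturbation of degree $d$. Let $\eps$ be its size relative to the quadratic anisotropy energy, and let $\lambda$ be the ratio of the two quadratic constants. We prove that there are constants $\eps_0>0$ and $C$, depending only on $\lambda$ and $d$, such that the following holds for every spin $s$ and all $|\eps|\le\eps_0$.
\begin{enumerate}
\item[(i)] Levels $k$ and $k+1$ cross at exactly $k(2s+1-k)$ fields. Every crossing is a nondegenerate cone involving two levels.
\item[(ii)] These fields are determined, with an error at most $(C|\eps|)^{2s+1}$, by the quantization of an explicit energy-dependent flux, Eqs.~(\ref{flux}) and (\ref{rule}).
\item[(iii)] At every field the splitting is bounded above and below by multiples of the distance to the nearest crossing, Eq.~(\ref{twosided}).
\end{enumerate}
The perturbation may be exponentially larger than the splittings, and it may move a crossing by a number of periods proportional to $s$.

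The flux counts zeros of the Wronskian of two eigenfunctions. For Fuchsian equations with polynomial solutions the relation between such zeros and local exponents is classical; see for example Ref.~\cite{sv}. Our estimates use an iteration on shrinking complex domains of the kind introduced by Neishtadt \cite{nei}. The new step is to combine the two for an equation of higher order, uniformly in the spin.

In Sec.~II we recall the quadratic model and construct the flux. Statements (i)--(iii) are derived in Sec.~III. Section IV treats the excited doublets in a hard-axis field and gives the energy dependence of the phase for quartic anisotropy. Section V contains the conclusions, and two appendices supply the estimates and the algebra.

\section{Effective flux of the biaxial spin particle with higher-order anisotropy}

We use the axes of Ref.~\cite{lmpp}, with $z$ hard and $y$ easy, and allow the field $\mathbf h$ any direction:
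\begin{equation}
H=H_0+\eps V,\qquad H_0=K_1S_z^2+K_2S_x^2-\ba\cdot\mathbf S,\qquad \ba=g\mu_B\mathbf h .
\end{equation}
Here $0<\lambda=K_2/K_1<1$ and $\eps$ is real. The perturbation is any Hermitian polynomial of degree at most $d$, where $d\ge2$, normalized by
\begin{equation}
V=\sum_{j\le d}\ \sum_{a_1,\dots,a_j}c_{a_1\dots a_j}S_{a_1}\cdots S_{a_j},\qquad
\sum|c_{a_1\dots a_j}|\,s^{j-2}\le K_1 .
\label{norm}
\end{equation}
We write $N=2s\ge1$. The levels are $E_1\le\dots\le E_{N+1}$, and $\Delta_k=E_{k+1}-E_k$. The letter $C$ denotes a constant that depends only on $\lambda$ and $d$ and may increase from line to line. Powers of $s$ can be absorbed in $C^N$. The threshold $\eps_0\le1$ will be reduced a finite number of times. In estimates we take $K_1=1$.

We first recall the case $\eps=0$. Define
\begin{equation}
\Lambda=2K_1\sqrt{1-\lambda},\qquad \mu=\frac{\alpha_z}{\Lambda},\qquad
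\nu=\frac{\alpha_y}{2K_1\sqrt\lambda},\qquad \eta=\frac{\alpha_x}{\Lambda\sqrt\lambda}.
\end{equation}
The ground-state phase of Ref.~\cite{lmpp} is $\theta_s=\pi\mu$. By Refs.~\cite{kg01,gt}, $\Delta_k$ vanishes precisely at the $k(N+1-k)$ fields
\begin{equation}
\eta=0,\qquad \mu=-\tfrac{N-k}{2},\dots,\tfrac{N-k}{2},\qquad \nu=-\tfrac{k-1}{2},\dots,\tfrac{k-1}{2},
\label{lattice}
\end{equation}
where $\mu$ and $\nu$ advance in unit steps. This is the only result on spin tunneling that our proofs assume.

We now represent a spin state by a polynomial $\psi(\zeta)=\sum_{j=0}^N\psi_j\zeta^j$, with norm $\|\psi\|^2=\sum_j|\psi_j|^2/\binom Nj$. For $\zeta=e^{i\phi}$, the function $e^{-is\phi}\psi$ is the generating function of Ulyanov and Zaslavskii \cite{uz}. With $\hbar=1/s$ and $D=\hbar\,d/d\zeta$, the spin operators are
\begin{equation}
\hbar S_a=f_aD-f_a',\qquad f_x=\tfrac12(1-\zeta^2),\quad f_y=\tfrac i2(1+\zeta^2),\quad f_z=\zeta .
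\end{equation}
Put $F=\sum_a\alpha_af_a$. The Schr\"odinger equation becomes $T\psi=0$, where
\begin{gather}
T=\hbar^2(H-E)=PD^2+Q_1D+Q_0+\eps\sum_{j\le d}v_jD^j,\label{T}\\
P=\zeta^2+\lambda f_x^2,\qquad Q_1=(\tfrac\hbar2-1)P'-\hbar F,\qquad
Q_0=1+\lambda(\zeta^2+\hbar f_x)+\hbar F'-\hbar^2E .\nonumber
\end{gather}
By Eq.~(\ref{norm}), the $v_j$ are polynomials whose degrees and coefficients are bounded independently of $s$. The quartic $P$ has four simple zeros. The two inside the unit circle are
\begin{equation}
\zeta_\pm=\pm i\,\frac{1-\sqrt{1-\lambda}}{\sqrt\lambda},\qquad P'(\zeta_\pm)=\Lambda\zeta_\pm .
\end{equation}

Two degenerate eigenfunctions satisfy a common equation of second order. We therefore look for a right factor $L=D^2+u_1D+u_0$ of $T$. Division by $L$ leaves from $D^j$ the remainder $p_jD+q_j$, where $p_0=0$, $q_0=1$ and
\begin{equation}
p_{j+1}=\hbar p_j'+q_j-u_1p_j,\qquad q_{j+1}=\hbar q_j'-u_0p_j .
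\label{div}
\end{equation}
Thus $L$ is a right factor of $T$ when
\begin{equation}
Pu_1=Q_1+\eps\sum_jv_jp_j,\qquad Pu_0=Q_0+\eps\sum_jv_jq_j .
\label{factor}
\end{equation}
These equations have a unique solution as a formal power series in $\eps$, and its coefficients are polynomials in $\zeta$, $1/P$, $E$ and $\ba$. We define the two fluxes by
\begin{equation}
\tfrac12-s-s\Res_{\zeta_\pm}u_1=\sum_{j\ge0}\eps^j\Phi_\pm^{(j)},\qquad
\Phi_\pm(E,\ba)=\sum_{j=0}^{N}\eps^j\Phi_\pm^{(j)}(E,\ba).
\label{flux}
\end{equation}
Each $\Phi_\pm^{(j)}$ is a polynomial in $E$ and $\ba$. For fixed coefficients $c_{a_1\dots a_j}$ it is also a polynomial in $s$, as one sees by repeating the construction with $d/d\zeta$ in place of $D$. At lowest order $u_1=Q_1/P$, and
\begin{equation}
\Phi_\pm^{(0)}=\frac{F(\zeta_\pm)}{P'(\zeta_\pm)}=\mu\pm(\nu-i\eta).
\end{equation}
For a hard-axis field, $\pi\Phi_\pm^{(0)}$ is the AB phase $\theta_s$.

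\section{Flux quantization and quenching of the tunneling splitting}

The construction so far is formal. Appendix 1 supplies the estimates that connect it with the spectrum. The first is that large fields produce no crossings: there is a constant $C_0\ge1$ such that
\begin{equation}
\Delta_k\ge C^{-N}s|\ba|\qquad\text{for }|\ba|\ge C_0s .
\label{large}
\end{equation}
We may therefore work in the range $|\ba|\le2C_0s$, $|E|\le(3+2C_0)s^2$, which contains all the levels at these fields.

Let $\Gamma_\pm$ be fixed small circles about $\zeta_\pm$. In this range there is an operator $L=D^2+u_1D+u_0$ whose coefficients are polynomials in $\eps$, $E$ and $\ba$, are bounded by $C$ on $\Gamma_\pm$, and agree with the formal solution of Eq.~(\ref{factor}) through order $\eps^N$. For every spin state $\psi$ and every $\zeta\in\Gamma_\pm$,
\begin{align}
|L\psi(\zeta)|&\le C^N\|T\psi\|+(C|\eps|)^{N+1}\|\psi\|,\label{estA}\\
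\|\psi\|&\le C^N\bigl(|\psi(\zeta)|+|D\psi(\zeta)|+\|T\psi\|\bigr).\label{estB}
\end{align}
Moreover, at most two levels lie within $C^{-N}$ of any such energy $E$.

The bound on $u_1$ also holds for complex $|\eps|\le1/C$, and for complex $\ba$ and $E$ in a range twice as large. Cauchy's estimates in these variables give $|\Phi_\pm^{(j)}|\le sC^{j+1}$ for $j\le N$, together with
\begin{gather}
\Bigl|\tfrac12-s-\frac{s}{2\pi i}\oint_{\Gamma_\pm}u_1\,d\zeta-\Phi_\pm\Bigr|\le(C|\eps|)^{N+1},\label{trunc}\\
|\nabla_{\ba}(\Phi_\pm-\Phi_\pm^{(0)})|+s|\partial_E\Phi_\pm|\le C|\eps| .\label{deriv}
\end{gather}
Let $\bm\Phi_k(\ba)=(\mathrm{Re}\,\Phi_+,\mathrm{Re}\,\Phi_-,\mathrm{Im}\,\Phi_+)$, evaluated at $E=E_k(\ba)$. Since $|E_k(\ba)-E_k(\ba')|\le s|\ba-\ba'|$, this map differs from the invertible linear map $(\mu+\nu,\mu-\nu,-\eta)$ by a map with Lipschitz constant $C|\eps|$. Hence
\begin{equation}
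C^{-1}|\ba-\ba'|\le|\bm\Phi_k(\ba)-\bm\Phi_k(\ba')|\le C|\ba-\ba'| .
\label{bilip}
\end{equation}

\emph{Quantization of the flux.}
Let $\psi$ and $\varphi$ be orthonormal eigenfunctions for $E_k$ and $E_{k+1}$, and take $E=E_k$. On their span, $\|T\chi\|\le4\Delta_k\|\chi\|$. Suppose that $\Delta_k\le C^{-N}/8$, with $C$ as in Eq.~(\ref{estB}). Then the map $\chi\mapsto(\chi(\zeta),D\chi(\zeta))$ on this span has both singular values at least $C^{-N}$, after enlarging $C$. Its determinant is the Wronskian $W=\psi D\varphi-\varphi D\psi$, so $|W|\ge C^{-2N}$ everywhere on $\Gamma_\pm$. The identity
\begin{equation}
DW+u_1W=\psi L\varphi-\varphi L\psi
\end{equation}
and Eq.~(\ref{estA}), together with $|\psi|,|\varphi|\le C^N$, now give
\begin{equation}
|W'/W+su_1|\le C^N\Delta_k+(C|\eps|)^{N+1}\qquad\text{on }\Gamma_\pm .
\end{equation}
The integral of $W'/W$ around $\Gamma_\pm$ is $2\pi iZ_\pm$, where $Z_\pm$ is the number of zeros of the polynomial $W$ inside. Put $m_\pm=Z_\pm-s+\frac12$. By Eq.~(\ref{trunc}),
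\begin{equation}
|\Phi_\pm(E_k,\ba)-m_\pm|\le C^N\Delta_k+(C|\eps|)^{N+1},\qquad m_\pm\in s+\tfrac12+\mathbb Z .
\label{quant}
\end{equation}
For larger $\Delta_k$ this inequality holds trivially for suitable $m_\pm$, after enlarging $C$, because $|\Phi_\pm|\le Cs$.

\emph{The crossings are cones.}
Put $t=C_1^{-N}$, with a large constant $C_1$ to be fixed below, and suppose that $\Delta_k(\ba)\le t^2$. Then $|\ba|<C_0s$ by Eq.~(\ref{large}), and all other levels are at least $C^{-N}$ away from the pair. Let $\Pi$ be the projector onto the pair. For a unit vector $\mathbf e$, let $G(\mathbf e)\ge0$ be the difference of the two eigenvalues of $\Pi\,\mathbf e\cdot\mathbf S\,\Pi$ on the range of $\Pi$.

We use the following matrix bound \cite{lili}. If the two diagonal blocks of a Hermitian matrix have spectra a distance $\delta$ apart, an off-diagonal block $X$ changes each ordered eigenvalue by at most $\|X\|^2/\delta$. Apply this to $H$ at the field $\ba+t\mathbf e$, with the blocks defined by $\Pi$. For large $C_1$ we have $\delta\ge C^{-N}/2$ and $\|X\|\le ts$, so that
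\begin{equation}
\Delta_k(\ba+t\mathbf e)\le tG(\mathbf e)+C^Nt^2 .
\end{equation}
By Eq.~(\ref{quant}), both $\bm\Phi_k(\ba)$ and $\bm\Phi_k(\ba+t\mathbf e)$ lie within $C^N(tG+t^2)+(C|\eps|)^{N+1}$ of the lattice of points $(m_+,m_-,0)$. By Eq.~(\ref{bilip}) their distance from each other is between $t/C$ and $Ct\le\frac12$. Distinct lattice points are at least 1 apart. Whether or not the two nearby lattice points coincide, it follows that
\begin{equation}
t/C\le2C^N(tG+t^2)+2(C|\eps|)^{N+1},
\end{equation}
where $C$ does not depend on $C_1$. Choose first $C_1$ and then $\eps_0$ so that each of the two terms on the right that do not contain $G$ is at most $t/(4C)$ for all $N$. We obtain
\begin{equation}
G(\mathbf e)\ge C^{-N}\qquad\text{for all $\mathbf e$, whenever }\Delta_k\le C_1^{-2N}.
\label{cone}
\end{equation}

\emph{Number and position of the crossings.}
Near a crossing, the projector $\Pi$ is analytic in $(\eps,\ba)$. In an analytic orthonormal frame, $H$ acts on the pair as a scalar plus $\mathbf b(\eps,\ba)\cdot\bm\sigma$, where $\bm\sigma$ are the Pauli matrices. The crossings are the zeros of $\mathbf b$. At a zero, $2|(\mathbf e\cdot\nabla_{\ba})\mathbf b|=G(\mathbf e)>0$, so the Jacobian $\partial\mathbf b/\partial\ba$ is invertible. By the implicit function theorem the set
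\[
\{(\eps,\ba):\ |\eps|\le\eps_0,\ \Delta_k=0\}
\]
is locally an analytic graph over $\eps$. By Eq.~(\ref{large}) it is compact. It is therefore a finite covering of the interval $[-\eps_0,\eps_0]$, that is, a disjoint union of analytic branches $\ba(\eps)$ defined on the whole interval. At $\eps=0$ the branches pass through the points (\ref{lattice}). This proves statement (i). The sign of the Jacobian, and with it the topological charge, is constant along each branch.

Along a branch $\Phi_\pm$ is continuous, and by Eq.~(\ref{quant}) it stays within $\frac14$ of the discrete set $s+\frac12+\mathbb Z$. The numbers $m_\pm$ are therefore constant. The crossing that starts from the point $(\mu_0,\nu_0)$ of Eq.~(\ref{lattice}) thus obeys
\begin{equation}
\boxed{\ \bigl|\Phi_\pm(E_k,\ba)-(\mu_0\pm\nu_0)\bigr|\le(C|\eps|)^{2s+1}.\ }
\label{rule}
\end{equation}
Conversely, the equation $\bm\Phi_k(\ba)=(\mu_0+\nu_0,\mu_0-\nu_0,0)$ has a unique solution with $|\ba|\le2C_0s$, by the contraction principle. By Eq.~(\ref{bilip}) the crossing lies within $(C|\eps|)^{2s+1}$ of that solution. This proves statement (ii).

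The rule contains the level $E_k$, but not the splitting. By Eq.~(\ref{deriv}), an error $\delta E$ in the level changes the predicted field by at most $C|\eps|\,\delta E/s$.

\emph{The splitting away from the crossings.}
Let $\mathcal C_k$ be the set of fields at which $\Delta_k=0$. Where $0<\Delta_k\le C_1^{-2N}$, both levels are simple and $\Delta_k$ is smooth. In their eigenbasis, consider the $3\times3$ matrix that sends $\mathbf e$ to twice the Pauli vector of $\Pi\,\mathbf e\cdot\mathbf S\,\Pi$. Its singular values are at least $C^{-N}$ by Eq.~(\ref{cone}). Its third row is $\pm\nabla\Delta_k$ by first-order perturbation theory. Hence $|\nabla\Delta_k|\ge C^{-N}$, and the path of steepest descent reaches $\mathcal C_k$ within a length $C^N\Delta_k$.

Where $\Delta_k>C_1^{-2N}$, the same bound on the distance follows from Eq.~(\ref{large}) and $\dist(\ba,\mathcal C_k)\le|\ba|+C_0s$. Finally, $\Delta_k$ has Lipschitz constant $2s$. For every field, therefore,
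\begin{equation}
C^{-2s}\dist(\ba,\mathcal C_k)\le\Delta_k(\ba)\le2s\,\dist(\ba,\mathcal C_k),
\label{twosided}
\end{equation}
which is statement (iii).

\section{Quantum phase interference at excited states}

Suppose now that $V$ is invariant under the rotation by $\pi$ about the hard axis. This rotation permutes the branches with a given $k$, and the permutation can be read off at $\eps=0$. A branch that starts on the axis is mapped to itself, so it stays on the axis. Any other branch is mapped to a different one, which it cannot meet, so it never reaches the axis.

For a field $\alpha$ along the axis, Eq.~(\ref{T}) is invariant under $\zeta\to-\zeta$. Then $u_1$ is odd and $\Phi_+=\Phi_-\equiv\Phi$. The $n$th doublet, $n=0,1,\dots$, consists of the levels $k=2n+1$ and $2n+2$. By Eqs.~(\ref{lattice}) and (\ref{rule}) it is quenched at exactly $2s-2n$ fields $\alpha_{n,m}$ on the axis, and at these fields
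\begin{equation}
|\Phi(E_{2n+1},\alpha_{n,m})-m|\le(C|\eps|)^{2s+1},\qquad
m=-(s-n-\tfrac12),\dots,s-n-\tfrac12 .
\label{axis}
\end{equation}
These values of $m$ are zeros of $\cos\pi(s+m)$. The interference factor of Ref.~\cite{lmpp} is thus replaced by $\cos\pi[s+\Phi(E,\alpha)]$, with one function $\Phi$ for all doublets.

We evaluate the energy dependence for quartic anisotropy. Up to terms of lower degree, the general quartic term with orthorhombic symmetry is
\begin{equation}
V=c_xS_x^4+c_yS_y^4+c_zS_z^4 .
\end{equation}
Write $\Phi^{(1)}=-\gamma(V)/\Lambda$, and introduce
\begin{equation}
r=\frac1{\sqrt{1-\lambda}},\qquad \rho=\tfrac12(r+r^{-1}),\qquad \sigma=s(s+1),\qquad w=\frac{K_1\sigma-E}{\Lambda}.
\end{equation}
The functional $\gamma$ is linear. It is computed in Appendix 2, with the result
\begin{align}
\gamma(S_x^4)&=\mu\bigl[\tfrac12(r+5r^3)\mu^2-3r^2w+\tfrac18(3r+7r^3)\bigr],\label{gx}\\
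\gamma(S_y^4)&=\mu\bigl[\tfrac12(r^{-1}+5r^{-3})\mu^2-3r^{-2}w+\tfrac18(3r^{-1}+7r^{-3})\bigr],\label{gy}\\
\gamma(S_z^4)&=\mu\bigl[4\rho(5\rho^2-3)\mu^2-4(3\rho^2-1)w+4\rho\sigma+7\rho(\rho^2-1)\bigr].\label{gz}
\end{align}
Switching on the perturbation changes the field of a crossing by $O(\eps s)$ and its energy by $O(\eps s^2)$. Equations (\ref{deriv}) and (\ref{axis}) then give, uniformly in $s$, $n$ and $m$,
\begin{equation}
\alpha_{n,m}=\Lambda m+\eps\,\gamma(V)\big|_{\mu=m,\,E=E_{n,m}}+O(\eps^2sK_1),
\label{shift}
\end{equation}
where $E_{n,m}$ is the energy of the unperturbed crossing. No expansion in $1/s$ or in $\lambda$ has been made. Doublets that are quenched together in the quadratic model now separate according to
\begin{equation}
\alpha_{n,m}-\alpha_{n',m}=\eps m\bigl[3r^2c_x+3r^{-2}c_y+4(3\rho^2-1)c_z\bigr]\frac{E_{n,m}-E_{n',m}}{\Lambda}+O(\eps^2sK_1).
\label{energy}
\end{equation}
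To first order, the crossings with a given $m$ lie on a straight line in the plane of field and energy. They remain simultaneous to this order when the bracket vanishes.

The term used to fit Fe$_8$ \cite{ws} is $\eps V=c_4V_4$, where
\begin{equation}
V_4=(S_z+iS_x)^4+(S_z-iS_x)^4=8S_z^4+8S_x^4-6S_y^4+(12\sigma-10)S_y^2+\text{const}.
\end{equation}
With $\gamma(S_y^2)=-\mu/r$ from Appendix 2, we find
\begin{align}
\gamma(V_4)=\mu\bigl[&(40r^3+16r+9r^{-1}+5r^{-3})\mu^2-(48r^2+16+6r^{-2})w\nonumber\\
&+(16r+4r^{-1})\sigma+14r^3-4r+\tfrac34r^{-1}+\tfrac74r^{-3}\bigr].
\label{fe}
\end{align}
At the last quenching point of the ground doublet, $\mu=s-\frac12$, one block of the tridiagonal form of Ref.~\cite{kg01} has size one, and its energy gives $w=\rho s^2$. Equation (\ref{fe}) then factorizes as
\begin{equation}
\gamma(V_4)=(s-\tfrac12)(s-1)(2s-3)(8r^3+r^{-1}+r^{-3}).
\end{equation}
This vanishes for $s=\frac12,1,\frac32$, as it must, since $V_4=0$ for these spins.

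At low fields and large $s$ the ground doublet has $w=\frac12rs^2+O(s)$. The first-order change of the period is then $-c_4s^2(24r^3-8r-r^{-1})$, to leading order in $s$. A negative $c_4$ thus lengthens the period at low fields and moves the last quenching point inward, in agreement with the trend in Refs.~\cite{ws,bruno}. Fe$_8$ itself lies beyond the threshold. Six of its ten quenching points at positive field have left the axis \cite{bruno,num}, which cannot happen for $|\eps|\le\eps_0$.

\section{Conclusion}

The AB description of spin tunneling extends to any polynomial anisotropy below a threshold independent of the spin. The phase is the flux (\ref{flux}). Its quantization counts zeros of a Wronskian and locates every crossing, for ground and excited levels and for any direction of the field, with an error exponentially small in $s$. The energy dependence of the phase sought in Ref.~\cite{lmpp} is produced by the higher-order terms, and for quartic terms it is given by Eq.~(\ref{energy}). A quartic term needs a finite relative strength, which does not shrink as $s$ grows, before it can remove a quenching point from the hard axis.

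The scale of the threshold cannot be improved. Indeed $V=-K_1S_z^2$ with $\eps=1-\lambda$ makes the anisotropy uniaxial, and the $2s$ crossings of the ground doublet merge at zero field. We have not determined the best value of $\eps_0$. Nor does Eq.~(\ref{twosided}) give the exponent or the prefactor of the splitting between its zeros.

\section*{Appendix 1: Reduction of the order with estimates uniform in the spin}

We treat small and large fields together. Let $\Gamma$ be a circle $|\zeta-\zeta_*|=b$, with $|\zeta_*|\le1$ and $b\le1$. For $0\le j\le4N$ let $\Omega_j$ be the annulus
\[
\bigl||\zeta-\zeta_*|-b\bigr|\le b\,\frac{4N-j}{8N},
\]
so that $\Omega_{4N}=\Gamma$. Write $|f|_j$ for the maximum of $|f|$ on $\Omega_j$. Since $\hbar N=2$, Cauchy's estimate for holomorphic $f$ reads
\begin{equation}
|D^lf|_{j+1}\le l!\,(16/b)^l\,|f|_j .
\tag{A1}
\end{equation}
The constant is independent of $s$, which is the source of all the uniformity.

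For $\ell=1$ or $2$, consider
\begin{equation}
T=PD^\ell+\sum_{i<\ell}Q_iD^i+\eps\sum_{j\le d}v_jD^j .
\tag{A2}
\end{equation}
Assume that $P$, $1/P$, $Q_i$ and $v_j$ are holomorphic near $\Omega_0$ and bounded there by $B$. Until the last two paragraphs of this appendix, constants depend only on $B$, $b$ and $d$.

For $L=D^\ell+\sum_{i<\ell}u_iD^i$, division as in Eq.~(\ref{div}) gives
\[
\sum_jv_jD^j=ML+\sum_{i<\ell}R_i[\mathbf u]D^i .
\]
The operator $M$ has order at most $d$. Its coefficients and the $R_i$ are fixed polynomials in the $v_j$ and in the functions $D^lu_i$ with $l\le d$. If $|\mathbf u|_j$ and $|\tilde{\mathbf u}|_j$ are at most $B^2+1$, Eq.~(A1) therefore gives
\[
|\mathbf R[\mathbf u]|_{j+1}\le C,\qquad
|\mathbf R[\mathbf u]-\mathbf R[\tilde{\mathbf u}]|_{j+1}\le C|\mathbf u-\tilde{\mathbf u}|_j .
\]
Define $\mathbf u^{[0]}=\mathbf Q/P$ and $\mathbf u^{[j+1]}=(\mathbf Q+\eps\mathbf R[\mathbf u^{[j]}])/P$. For complex $|\eps|\le1/C$, induction on $j\le N$ yields
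\begin{equation}
|\mathbf u^{[j]}|_j\le B^2+1,\qquad |\mathbf u^{[j+1]}-\mathbf u^{[j]}|_{j+1}\le(C|\eps|)^{j+1}.
\tag{A3}
\end{equation}
We take $L$ to have the coefficients $\mathbf u^{[N]}$. They agree with the formal solution through order $\eps^N$, and
\begin{equation}
T=(P+\eps M)L+P\sum_{i<\ell}\bigl(u_i^{[N+1]}-u_i^{[N]}\bigr)D^i .
\tag{A4}
\end{equation}
The coefficients of $M$ are bounded by $C$ on $\Omega_{N+1}$.

Let $\psi$ be a polynomial and put $\chi=L\psi$. Then $|\chi|_{N+1}\le C|\psi|_0$. For $j\ge N+1$, Eqs.~(A1), (A3) and (A4) give
\[
|\chi|_{j+1}\le C|\eps|\,|\chi|_j+B|T\psi|_0+(C|\eps|)^{N+1}|\psi|_0 .
\]
We may apply this $N+1$ times, because $2N+2\le4N$. The result is
\begin{equation}
\max_\Gamma|L\psi|\le C|T\psi|_0+(C|\eps|)^{N+1}|\psi|_0 .
\tag{A5}
\end{equation}

Now let $\psi$ have degree at most $N$. The Cauchy--Schwarz inequality gives $|\psi(\zeta)|\le(1+|\zeta|^2)^s\|\psi\|$. In the other direction, $\|\psi\|\le\max_{|\zeta|=1}|\psi|$. The maximum principle, applied to $\psi$ inside $\Gamma$ and to $\psi/(\zeta-\zeta_*)^N$ outside, bounds this by $(2/b)^N\max_\Gamma|\psi|$. Thus
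\begin{equation}
C^{-N}\|\psi\|\le\max_\Gamma|\psi|\le|\psi|_0\le C^N\|\psi\| .
\tag{A6}
\end{equation}
In both applications below, $T$ maps spin states to spin states. Equations (A5) and (A6) then give Eq.~(\ref{estA}).

Next regard $L\psi=\chi$ as a first-order system for $(D^i\psi)_{i<\ell}$ along $\Gamma$. Its coefficients are bounded by $Cs$. Gronwall's inequality gives, for any $\zeta\in\Gamma$,
\[
\max_\Gamma|\psi|\le C^N\Bigl(\sum_{i<\ell}|D^i\psi(\zeta)|+\max_\Gamma|\chi|\Bigr).
\]
Insert Eqs.~(A6) and (\ref{estA}). For small $\eps$ the term $(C|\eps|)^{N+1}\|\psi\|$ can be absorbed on the left, and
\begin{equation}
\|\psi\|\le C^N\Bigl(\sum_{i<\ell}|D^i\psi(\zeta)|+\|T\psi\|\Bigr).
\tag{A7}
\end{equation}
The span of any $\ell+1$ orthonormal eigenvectors contains a nonzero $\psi$ for which the sum in Eq.~(A7) vanishes. If $T$ is Hermitian, it therefore has at most $\ell$ eigenvalues of modulus less than $C^{-N}$.

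For large fields, rotate $\ba$ onto the $z$ axis. This changes the coefficient sum in Eq.~(\ref{norm}) by at most a factor $3^{d/2}$. With $H'$ the whole rotated anisotropy,
\[
\frac{E_k-H}{s|\ba|}=\zeta D-1+\frac{E_k}{s|\ba|}-\frac{s}{|\ba|}\,\hbar^2H' .
\]
Since $|E_k|\le3s^2+s|\ba|$, this has the form (A2) with $\ell=1$, $P=\zeta$, $\Gamma$ the unit circle, and small parameter $s/|\ba|$. The eigenvalue count gives Eq.~(\ref{large}).

For the fields and energies of Sec.~III, real or complex, we apply the result to Eq.~(\ref{T}) with $\ell=2$ and $\zeta_*=\zeta_\pm$. We choose $b$ to be at most half the distance from $\zeta_\pm$ to the other zeros of $P$. Then $B$ and $b$ depend only on $\lambda$ and $d$, and we obtain Eqs.~(\ref{estA}) and (\ref{estB}) and the bound of two nearby levels.

\section*{Appendix 2: First-order flux of the quartic anisotropy}

Let the field lie along the hard axis. With $\partial=d/d\zeta$, write $H_0-E=PL_0$, where $L_0=\partial^2+a_1\partial+a_0$. If $V$ leaves the remainder $V_1\partial+V_0$ on right division by $L_0$, Eqs.~(\ref{factor}) and (\ref{flux}) give
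\[
\gamma(V)=\Lambda\Res_{\zeta_+}(V_1/P).
\]
For every polynomial $X$ in the spin operators,
\begin{equation}
\gamma\bigl(X(H_0-E)\bigr)=\gamma\bigl((H_0-E)X\bigr)=0 .
\tag{A8}
\end{equation}
In the first case the remainder is zero. In the second, let $X_1\partial+X_0$ be the remainder of $X$. Direct division of $L_0(X_1\partial+X_0)$ gives $V_1/P=(X_1'-a_1X_1+2X_0)'$, and a derivative has no residue.

Put $\gamma_j=\gamma(S_z^j)$. Adding $S_z$ or $S_z^2$ to $H_0$ merely changes $\alpha$ or $K_1$. Differentiation of $\Phi^{(0)}=\alpha/\Lambda$ therefore gives
\[
\gamma_0=0,\qquad\gamma_1=1,\qquad\gamma_2=2\rho\mu .
\]
To find $\gamma_3$ and $\gamma_4$, let $U=(S_x+iS_y)^2$ and write
\[
\frac{H_0-E}{\Lambda}=A(S_z)+\kappa(U+U^\dagger),\qquad A(\xi)=\tfrac\rho2\xi^2-\mu\xi+y,
\]
where $y=w-\rho\sigma/2$ and $16\kappa^2=\rho^2-1$. For any polynomial $f$ we have $f(S_z)U=Uf(S_z+2)$. Also $U^\dagger U=\beta(S_z+1)$ and $UU^\dagger=\beta(S_z-1)$, with $\beta(\xi)=(\sigma-\xi^2)^2-\xi^2$. Abbreviate
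\[
\gamma[f]=\gamma(f(S_z)),\qquad \omega[f]=2\kappa\,\gamma\bigl(Uf(S_z+1)\bigr).
\]

Take $X=f(S_z)$ in Eq.~(A8). The difference of the two relations shows that $\gamma(U^\dagger h(S_z))=\gamma(Uh(S_z+2))$ for every polynomial $h$. Either relation then becomes
\begin{equation}
\gamma[Af]+\tfrac12\,\omega[f(\xi+1)+f(\xi-1)]=0 .
\tag{A9}
\end{equation}
Next apply Eq.~(A8) to $(H_0-E)Uf(S_z+2)-Uf(S_z)(H_0-E)$. The terms in $U^2$ cancel, leaving
\begin{equation}
\omega[(Af)(\xi+1)-(Af)(\xi-1)]
+\tfrac{\rho^2-1}{8}\,\gamma[\beta(\xi+1)f(\xi+2)-\beta(\xi-1)f(\xi-2)]=0 .
\tag{A10}
\end{equation}
With $\omega_j=\omega[\xi^j]$, Eq.~(A9) for $f=1,\xi,\xi^2$ reads
\[
\omega_0=\mu-\tfrac\rho2\gamma_2,\qquad
\omega_1=\mu\gamma_2-\tfrac\rho2\gamma_3-y,\qquad
\omega_2+\omega_0=\mu\gamma_3-\tfrac\rho2\gamma_4-y\gamma_2 .
\]
Equation (A10) for $f=1,\xi$ reads
\begin{gather*}
2\rho\omega_1-2\mu\omega_0+(\rho^2-1)(\gamma_3+\tfrac12-\sigma)=0,\\
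3\rho\omega_2-4\mu\omega_1+(\rho+2y)\omega_0+(\rho^2-1)\bigl[\tfrac32\gamma_4+(3-2\sigma)\gamma_2\bigr]=0 .
\end{gather*}
The solution is
\begin{equation}
\gamma_3=(6\rho^2-2)\mu^2-2\rho w+\sigma+\tfrac12(\rho^2-1),
\tag{A11}
\end{equation}
with $\gamma_4$ given by Eq.~(\ref{gz}).

Finally, by $\mathbf S^2=\sigma$, the operator $(r^2-1)S_y^2$ differs from $S_z^2-2r\mu S_z+\tau$ by a multiple of $H_0-E$, where $\tau=2rw-\sigma$. By Eq.~(A8) the two operators have the same $\gamma$, and so do their squares. Hence $\gamma(S_y^2)=-\mu/r$ and
\begin{equation}
(r^2-1)^2\gamma(S_y^4)=\gamma_4-4r\mu\gamma_3+(4r^2\mu^2+2\tau)\gamma_2-4r\mu\tau ,
\tag{A12}
\end{equation}
which reduces to Eq.~(\ref{gy}). The same relations hold for $S_x$ with $r$ replaced by $1/r$, and they give Eq.~(\ref{gx}).

\end{document}
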